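\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Convergent expansions, Fisher zeros, and deterministic counting for the random cluster model on random graphs for every $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\Delta\ge3$ and every real $q>2$, we express the partition function of each phase of the random cluster model on the random $\Delta$-regular graph as an explicit convergent series, up to an exponentially small relative error. The formula holds in a complex neighborhood of every positive temperature, including the first-order transition point. Expansions of this accuracy were known only for very large $q$.

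We deduce the location of all Fisher zeros near the positive axis. They are simple, and they approach the critical point along one analytic arc, with a random displacement of order $1/n$ determined by the short cycles of the graph. We also obtain the limiting weights of the two phases in closed form, and a deterministic FPTAS for the partition function at all temperatures.

The proof has no small parameter. The Lee--Yang theorem and a harmonic measure estimate take the place of the Peierls condition.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. The random cluster model with cluster weight $q>0$ and edge activity $w=e^\beta-1>0$ assigns to $A\subseteq E$ the probability
\[
\mu_G(A)=\frac{q^{c(A)}w^{|A|}}{Z_G(w)},\qquad Z_G(w)=\sum_{A\subseteq E}q^{c(A)}w^{|A|},
\]
where $c(A)$ counts the components of $(V,A)$. For integer $q$, $Z_G$ is the partition function of the ferromagnetic Potts model; see \cite{Grimmett}. The complex roots of $Z_G$ are its \emph{Fisher zeros}.

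Throughout, $\Delta\ge3$ and $q>2$ are fixed, $d=\Delta-1$ and $s=q-1$. On the random $\Delta$-regular graph the model has a first-order transition at
\[
w_c=\frac{q-2}{(q-1)^{1-2/\Delta}-1}-1,
\]
by \cite{GSVY} for integer $q$ and \cite{BBC} in general.

Helmuth, Jenssen and Perkins \cite{HJP} constructed convergent expansions for the ordered and disordered phases when $\Delta\ge5$ and $q\ge\Delta^{C\Delta}$. From these they derived finite-size scaling, the limiting weights of the phases at $w_c$, and deterministic counting algorithms. They asked for an extension to all $q>2$. Their expansions are centered at $A=\emptyset$ and $A=E$, and for moderate $q$ neither phase is close to these configurations.

This paper gives convergent expansions for all $q>2$ and $\Delta\ge3$. We expand around fixed points of the tree recursion, using the loop calculus of Chertkov and Chernyak \cite{CC}. On a random graph, the terms with at most $\delta n$ edges are summable by a first moment computation. The difficulty lies in the remaining terms. They cannot be estimated one at a time, and their sum is not small, because it contains all the other phases.

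We handle them in three steps. For the Ising model in a field, the remainder vanishes to order $\Omega(n)$ at infinite field, while the Lee--Yang theorem bounds it by $e^{o(n)}$ on a complex domain. It is therefore exponentially small, at a rate at least proportional to the field. Next, removing a field $h$ within a single phase costs much less than $hn$ in the exponent, so the estimate survives at zero field. This is the case that corresponds to $w=w_c$. Finally, both steps tolerate a small linear number of pinned spins. This lets us restore, exactly, the weights of the cycles that are lost in the Ising approximation of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}.

\subsection{The complex phase diagram on random graphs}

\subsubsection{Admissible graphs}

A \emph{loop} is a set $K\subseteq E$, possibly empty, in which no vertex has degree exactly one. It is \emph{branched} if some vertex has degree at least three. Write $V(K)$ for the set of vertices that $K$ meets and $r(K)=|K|-n+c(K)$ for its cycle rank. Let $X_k$ be the number of $k$-cycles of $G$.

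A sequence of simple $\Delta$-regular graphs $G_n$ on $n\to\infty$ vertices is \emph{admissible} if the following hold.
\begin{itemize}
\item[(G1)] For some $\alpha>0$, every $S\subseteq V$ with $|S|\le n/2$ has at least $\alpha|S|$ boundary edges.
\item[(G2)] For every $0<\Lambda<1/d$, we have $\sum_kX_k\Lambda^k=o(\log n)$.
\item[(G3)] For every $0<\Lambda<1/d$ and $C\ge1$ there is $\delta>0$ such that
\[
\sum_{K\text{ branched},\ |K|\le\delta n}C^{r(K)}\Lambda^{|K|}=O(n^{-1/2}).
\]
\end{itemize}
Proposition~\ref{prop:random} provides sets $\cG_n$ that contain the random $\Delta$-regular graph with probability $1-o(1)$, such that every sequence $G_n\in\cG_n$ is admissible.

\subsubsection{The two phases}

Put $\theta_c=(q-2)/(q-1)$. Let $\Omega_\ord$ consist of the edge sets with a component on at least $\theta_cn/2$ vertices, and let $\Omega_\dis$ be its complement. This splits $Z_G=Z^\dis+Z^\ord$ into two polynomials in $w$. We call the phase $\dis$ \emph{stable} when $0<w\le w_c$, and the phase $\ord$ stable when $w\ge w_c$. Set $m_\dis=1$ and $m_\ord=q$.

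For $*\in\{\dis,\ord\}$, Section~\ref{sec:weights} defines a free energy $f_*(w)$ and a weight $\omega_*(K)$ for each loop. These are explicit functions of $w$, holomorphic near every point where $*$ is stable, and $\omega_*(K)$ depends only on the isomorphism type of $K$. We write $a_k^*(w)$ for the weight of a $k$-cycle. For example,
\[
f_\dis=\log q+\frac\Delta2\log\Big(1+\frac wq\Big),\qquad a_k^\dis=(q-1)\Big(\frac w{q+w}\Big)^k.
\]

\subsubsection{Main results and related literature}

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $q>2$, let $G_n$ be admissible, and let the phase $*$ be stable at $w_0$. There are $\rho,\delta,c>0$ such that the following hold for all large $n$, uniformly over complex $w$ with $|w-w_0|\le\rho$.
\begin{enumerate}
\item For $0\le k\le\delta n$,
\[
\bigg|\frac{Z^*(w)}{m_*e^{nf_*(w)}}-\sum_{K\text{ loop},\ |K|\le k}\omega_*(K)\bigg|\le ne^{-ck}.
\]
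\item $Z^*(w)\ne0$, and
\[
\log Z^*(w)=nf_*(w)+\log m_*+\sum_{k\ge3}X_k\log\big(1+a_k^*(w)\big)+O(n^{-1/3}).
\]
\item If $w_0\ne w_c$, then $|Z_{G_n}(w)-Z^*(w)|\le e^{-cn}|Z^*(w)|$.
\end{enumerate}
\end{theorem}

Taking $k=\lfloor\delta n\rfloor$ gives an exponentially small error. At $w_0=w_c$ the theorem applies to both phases, so it describes each of them on an interval where it is only metastable.

Near $w_c$ define
\[
\psi=f_\ord-f_\dis,\qquad Q_n(w)=q\prod_{k\ge3}\bigg(\frac{1+a_k^\ord(w)}{1+a_k^\dis(w)}\bigg)^{X_k}.
\]
We will see that $\psi(w_c)=0$ and
\begin{equation}\label{eq:ell}
\ell:=\psi'(w_c)=\frac{\Delta(q-2)^2}{2q(1+w_c)(q-1+w_c)}>0.
\end{equation}
In particular $\psi$ has a local inverse near $0$.

\begin{theorem}\label{thm:zeros}
Let $\Delta\ge3$ and $q>2$, and let $G_n$ be admissible. There is $y_0>0$ such that, for large $n$ and every integer $j$ with $|2j+1|\pi\le y_0n$, the polynomial $Z_{G_n}$ has a simple zero
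\[
w_j=\hat w_j-\frac{\log Q_n(\hat w_j)}{n\psi'(\hat w_j)}+O(n^{-4/3}),\qquad \hat w_j=\psi^{-1}\Big(\frac{(2j+1)\pi i}n\Big).
\]
Every compact subset of $(0,\infty)$ has a complex neighborhood, independent of $n$, that contains no other zero for large $n$.
\end{theorem}

\begin{cor}\label{cor:scaling}
Let $G_n$ be the random $\Delta$-regular graph, with $\Delta\ge3$ and $q>2$. Let $Y_k$ be independent Poisson variables with means $d^k/(2k)$.
\begin{enumerate}
\item If $*$ is stable at $w$, then $\log Z^*(w)-nf_*(w)$ converges in distribution to $\log m_*+\sum_{k\ge3}Y_k\log(1+a_k^*(w))$.
\item At $w_c$, the ratio $\mu_{G_n}(\Omega_\ord)/\mu_{G_n}(\Omega_\dis)$ converges in distribution to
\[
Q=q\prod_{k\ge3}\bigg(\frac{1+\lambda_c^k+(q-2)\big(\lambda_c(q-1)^{2/\Delta-1}\big)^k}{1+(q-1)\lambda_c^k}\bigg)^{Y_k},\qquad\lambda_c=\frac{w_c}{q+w_c}.
\]
\item Jointly with this, $n(w_j-w_c)\to\big((2j+1)\pi i-\log Q\big)/\ell$ for each fixed $j$.
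\end{enumerate}
\end{cor}

For large $q$ and $\Delta\ge5$, parts (1) and (2) of the corollary were proved in \cite{HJP}, with coefficients given as sums over clusters and with the phases defined by edge density. For all real $q>2$, the limit of $n^{-1}\log Z_{G_n}$ was found in \cite{BBC}; see \cite{BBC2} for $q<2$. Bencs and Borb\'enyi \cite{BB} proved exponential concentration of the local statistics and of the giant component, a result we use below. These works determine $Z_{G_n}$ up to a factor $e^{o(n)}$ for real $w$, and do not determine the weights of the phases at $w_c$.

On lattices, formulas with one analytic term for each phase come from Pirogov--Sinai theory \cite{BK}. The passage from such a formula to the zeros is due to Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y \cite{BBCKK}, and we follow it. That theory requires a small parameter. For zero-free regions of antiferromagnetic models on random regular graphs, see Chen, Wang and Zhang \cite{CWZ}. The convergence of the part of a loop series made of small polymers was exploited by Macris and Vuffray \cite{MV} in coding theory.

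\subsection{Approximate counting}

An \emph{FPTAS} is a deterministic algorithm that, given $G$ and $\varepsilon\in(0,1)$, approximates $Z_G$ within a factor $e^{\pm\varepsilon}$ in time polynomial in $n$ and $1/\varepsilon$. We take $q$ and $w$ algebraic so that they can be handled in the bit model. Note that $w_c$ is algebraic when $q$ is.

\begin{theorem}\label{thm:alg}
For every $\Delta\ge3$ and all algebraic $q>2$ and $w>0$, there is an FPTAS for $Z_G(w)$ on $\bigcup_n\cG_n$. In particular it applies, with high probability, to the random $\Delta$-regular graph.
\end{theorem}

\subsubsection{Related algorithmic work}

For large $q$ and $\Delta\ge5$, Theorem~\ref{thm:alg} is due to \cite{HJP}. Galanis and \v Stefankovi\v c \cite{GS} showed, for every real $q>2$, that Glauber dynamics on the random regular graph converges rapidly within each stable phase from the corresponding extremal configuration. That gives randomized sampling, whereas Theorem~\ref{thm:alg} is deterministic. Liu, Sinclair and Srivastava \cite{LSS} used the Lee--Yang theorem to obtain an FPTAS for the ferromagnetic Ising model on bounded degree graphs in a nonzero field. The point $w_c$ corresponds to zero field, where their method does not apply.

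\subsection{Open problems}

The hypothesis $q>2$ ensures that the stable phase is the one favored by the field of the auxiliary Ising model. We do not treat $q<2$. Nor do we reach the ends of the metastable interval: we follow each phase only a small fixed distance beyond $w_c$.

The largest question left open is whether polynomial time suffices on arbitrary graphs. For integer $q\ge3$ that problem is \#BIS-hard \cite{GJ}, and Liu and Yin \cite{LY26} have given a subexponential algorithm. Our argument depends on (G3) and does not address it.

\subsection{Organization of the paper}

Section~\ref{sec:rep} contains the a priori estimates and defines the loop weights. Section~\ref{sec:ising} bounds the remainder of the Ising loop series, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Random graphs are treated in Section~\ref{sec:random}, zeros and finite-size scaling in Section~\ref{sec:zeros}, and the algorithm in Section~\ref{sec:alg}.

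\section{Loop representations and estimates}\label{sec:rep}

In Sections~\ref{sec:rep}--\ref{sec:main}, $G=G_n$ belongs to an admissible sequence and $n$ is large. By (G2), for each fixed $L$ there are $o(\log n)$ cycles of length at most $L$. Hence every spanning subgraph has $o(n)$ components that contain a cycle.

\subsection{\emph{A priori} estimates}

Color each component of $A$ red with probability $1/q$ and blue otherwise, independently. A colored configuration then has weight $w^{|A|}s^{\#\{\text{blue components}\}}$, and the total weight is $Z_G(w)$. Let $R$ and $B$ be the sets of red and blue vertices, and let $A_B$ be the set of edges of $A$ inside $B$. The \emph{blue core} is the largest loop contained in $A_B$.

Let $\theta(w)$ be the probability that the root lies in an infinite cluster under the wired measure on the $\Delta$-regular tree. The free measure on that tree is bond percolation with parameter $w/(q+w)$.

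\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Proposition 9.3]{BB}}]\label{thm:BB}
Let $G_n$ be $\Delta$-regular graphs that satisfy (G1) and have $o(n)$ cycles of each fixed length. Let $q>2$, $w>0$, $L\in\mathbb N$ and $\varepsilon>0$. Outside an event of $\mu_{G_n}$-probability $e^{-\Omega(n)}$, one of the following holds.
\begin{enumerate}
\item $w\le w_c$, the empirical law of the radius-$L$ neighborhoods of the configuration is within $\varepsilon$ of the free measure in total variation, and no component has more than $\varepsilon n$ vertices.
\item $w\ge w_c$, this empirical law is within $\varepsilon$ of the wired measure, and the size of the largest component is within $\varepsilon n$ of $\theta(w)n$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:types}
Fix $w>0$ and $\varepsilon>0$. Outside an event of probability $e^{-\Omega(n)}$, the colored configuration has one of the following types.
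\begin{itemize}
\item[(0)] Every component has at most $\varepsilon n$ vertices, $\big||R|/n-1/q\big|\le\varepsilon$, and the blue core has at most $\varepsilon n$ edges.
\item[(r)] The largest component is red and has at least $(\theta_c-\varepsilon)n$ vertices, $|R|/n\ge1-1/q-\varepsilon$, and the blue core has at most $\varepsilon n$ edges.
\item[(b)] The largest component is blue and has at least $(\theta_c-\varepsilon)n$ vertices, and $|R|/n\le1/(qs)+\varepsilon$.
\end{itemize}
Type (0) is needed only when $w\le w_c$, and the other two only when $w\ge w_c$.
\end{lemma}

\begin{proof}
The tree recursion \cite{Haggstrom}, \cite[Chapter 10]{Grimmett} gives $\theta(w)=(y^\Delta-1)/(y^\Delta+s)$, where $y$ is the largest solution of
\[
y=\frac{(1+w)y^d+s}{y^d+w+s}.
\]
At $w_c$ we have $s(1+w)/(s+w)=s^{2/\Delta}$, and it follows that $y=s^{2/\Delta}$ is a solution. Since $\theta$ is nondecreasing, $\theta(w)\ge\theta_c$ for $w\ge w_c$. For $w\le w_c$ the free measure is subcritical, by Lemma~\ref{lem:stable} below.

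Apply Theorem~\ref{thm:BB} with a small tolerance $\varepsilon'$ and then a large $L$. Set aside the largest component in case (2). All but $O(\varepsilon'n)$ of the other vertices lie in components of size at most $L$, and only $o(n)$ of these components contain a cycle. This bounds the blue core unless the component set aside is blue. By Hoeffding's inequality, the number of red vertices in these small components is within $\varepsilon'n$ of its conditional mean, outside an event of probability $e^{-\Omega(n)}$. The bounds on $|R|$ follow from $(1-\theta_c)/q=1/(qs)$ and $\theta_c+(1-\theta_c)/q=1-1/q$.
\end{proof}

\subsection{The auxiliary Ising model}

The following change of variables is from \cite{BBC}. Put
\[
\gamma=\big((1+w)(1+w/s)\big)^{-1/2},\qquad\kappa=s\Big(\frac{1+w/s}{1+w}\Big)^{\Delta/2},\qquad\tau=\frac w{s+w}.
\]
The function $\kappa$ is strictly decreasing, and $\kappa(w_c)=1$. Let $e(B)$ count the edges of $G$ inside $B$, and let $\cut(B)$ count those between $B$ and $R$. By regularity,
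\begin{equation}\label{eq:W}
W(B):=(1+w)^{e(R)}(1+w/s)^{e(B)}s^{|B|}=(1+w)^{\Delta n/2}\gamma^{\cut(B)}\kappa^{|B|}.
\end{equation}
There are $|B|-|A_B|+r(A_B)$ blue components. After summing over the red edges, the pair $(B,A_B)$ therefore has weight
\begin{equation}\label{eq:pair}
W(B)\cdot\tau^{|A_B|}(1-\tau)^{e(B)-|A_B|}\cdot s^{r(A_B)}.
\end{equation}
Without the last factor, which is at least $1$, this describes an Ising model followed by bond percolation on $B$. Dropping that factor replaces the weight $q$ of a component of cycle rank $r$ by $1+s^{1-r}$. This equals $q$ for trees and is always at least $1$. Hence
\begin{equation}\label{eq:rank2}
Z_G(w)\le e^{o(n)}\sum_BW(B).
\end{equation}

For $\gamma\in(0,1)$ define the following functions of $u$, all analytic near $[0,1]$:
\begin{gather*}
g=\frac{u+\gamma}{1+\gamma u},\qquad N=1+2\gamma u+u^2,\qquad z=ug^{-d},\qquad p=\frac{u(u+\gamma)}N,\\
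\lambda=\frac{u(1-\gamma^2)}{(u+\gamma)(1+\gamma u)},\qquad b=\frac{(1-\gamma^2)N^2}{(u+\gamma)^2(1+\gamma u)^2},\qquad\Phi=(1+\gamma u)^dN^{1-\Delta/2}.
\end{gather*}
Here $u$ is a fixed point of the Ising tree recursion at fugacity $z$. Direct computation gives $p/(1-p)=ug$, $bp(1-p)=\lambda$, and
\begin{equation}\label{eq:deriv}
u\,\partial_u\log z=1-d\lambda,\qquad u\,\partial_u\log\Phi=p(1-d\lambda).
\end{equation}
For $x,x'\in\{0,1\}$ we also have
\begin{equation}\label{eq:edge}
\gamma^{\mathbf 1\{x\ne x'\}}=\frac{(1+\gamma u)^2}N\,g^{x+x'}\big(1+b(x-p)(x'-p)\big).
\end{equation}
To see this, observe that the law $u^{x+x'}\gamma^{\mathbf 1\{x\ne x'\}}/N$ has both means equal to $p$ and covariance $u^2(1-\gamma^2)/N^2=bp^2(1-p)^2$.

\begin{lemma}\label{lem:fixed}
If $0<u_0<1$ and $z(u_0)\le1$, then $d\lambda<1$ and $\partial_uz>0$ on $[0,u_0]$, and $p(u_0)<1/2$.
\end{lemma}

\begin{proof}
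The function $\lambda=(1-\gamma^2)/(1+\gamma^2+\gamma(u+1/u))$ is strictly increasing on $(0,1]$. If $d\lambda(u_0)\ge1$, then $z$ strictly decreases on $[u_0,1]$ by \eqref{eq:deriv}. This would give $z(u_0)>z(1)=1$. Hence $\partial_uz=g^{-d}(1-d\lambda)>0$ on $[0,u_0]$. Finally, $ug<1$ when $u<1$.
\end{proof}

For $S\subseteq[0,1]$, a loop $F$ and a fixed $\sigma\in\{0,1\}$, define
\[
I_S[F]=\sum_{\substack{x\in\{0,1\}^V:\ |x|/n\in S\\ x_v=\sigma\text{ for }v\in V(F)}}\gamma^{\cut(x)}z^{|x|}.
\]
We omit $S$ when $S=[0,1]$, and omit $F$ when $F=\emptyset$. Let $\pi=p$ if $\sigma=1$ and $\pi=1-p$ if $\sigma=0$. Put $\nu=1+b(\sigma-p)^2$ and $M_j=p(1-p)^j+(1-p)(-p)^j$. For $H\subseteq E\setminus F$ set
\[
t(F,H)=\nu^{|F|}b^{|H|}\prod_{v\in V(F)}\pi(\sigma-p)^{\deg_Hv}\prod_{v\notin V(F)}M_{\deg_Hv}.
\]
Substitute \eqref{eq:edge} on every edge, and expand the product over $E\setminus F$. Since $zg^\Delta=p/(1-p)$, the spins become independent with mean $p$, and we obtain the loop series \cite{CC}
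\begin{equation}\label{eq:loop}
I[F]=\Phi^n\sum_{H\subseteq E\setminus F}t(F,H).
\end{equation}
As $M_1=0$, a term vanishes unless $F\cup H$ is a loop.

\subsection{Loop weights for the random cluster model}\label{sec:weights}

In the disordered phase, let $x$ be the indicator of $R$, and take $\sigma=0$ and $z=1/\kappa$. In the ordered phase, let $x$ be the indicator of $B$, and take $\sigma=1$ and $z=\kappa$. Thus $\sigma$ always stands for blue, and $z\le1$ when the phase is stable.

Let $u\in(0,1)$ be the solution of $z(u)=z$, which is unique by Lemma~\ref{lem:fixed}. In the disordered phase one checks that
\begin{equation}\label{eq:dis}
u=\sqrt{\frac{1+w}{s(s+w)}},\qquad1+\gamma u=\frac{q+w}{s+w},\qquad p=\frac1q,\qquad\lambda=\frac w{q+w}.
\end{equation}
The same $u$ serves for the ordered phase at $w_c$. For $w>w_c$ a solution exists by continuity. By Lemma~\ref{lem:fixed}, $u$ extends holomorphically in $w$ near every stable point. Define
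\[
e^{f_\dis}=(1+w)^{\Delta/2}\kappa\,\Phi,\qquad e^{f_\ord}=(1+w)^{\Delta/2}\Phi,
\]
each with its own $u$. In either phase, \eqref{eq:W} becomes
\begin{equation}\label{eq:normal}
e^{-nf_*}W(B)=\Phi^{-n}\gamma^{\cut(x)}z^{|x|}.
\end{equation}

Let $\chi_F=\sum_{A\subseteq F}(-1)^{|F\setminus A|}s^{r(A)}$, the flow polynomial of $F$ at $s$. Adding a pendant edge does not change $r$, so $\chi_F=0$ unless $F$ is a loop. By M\"obius inversion,
\begin{equation}\label{eq:mobius}
s^{r(A)}=\sum_{F\subseteq A}\chi_F.
\end{equation}
The weight of a loop $K$ is
\[
\omega_*(K)=\sum_{F\subseteq K,\ F\text{ loop}}\tau^{|F|}\chi_F\,t(F,K\setminus F).
\]
With $\lambda'=\tau\pi\nu$, a $k$-cycle has weight $a_k^*=\lambda^k+(q-2)(\lambda')^k$.

\begin{lemma}\label{lem:stable}
In a stable phase, $0<\lambda'\le\lambda<1/d$. In the disordered phase $\lambda'=\lambda=w/(q+w)$. In the ordered phase at $w_c$, we have $\lambda=\lambda_c$ and $\lambda'=\lambda_cs^{2/\Delta-1}$.
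\end{lemma}

\begin{proof}
Lemma~\ref{lem:fixed} gives $\lambda<1/d$. By \eqref{eq:edge}, $\pi\nu$ equals $1/(1+\gamma u)$ when $\sigma=0$, and $u/(u+\gamma)$ when $\sigma=1$. The disordered case now follows from \eqref{eq:dis}. In the ordered case, the identity $1-\gamma^2=\tau(q+w)/(1+w)$ gives
\[
\frac{\lambda'}\lambda=\frac{(1+w)(1+\gamma u)}{q+w}.
\]
This is less than $1$, because $(1+w)\gamma u<\sqrt s<s$. At $w_c$ it equals $(1+w)/(s+w)=s^{2/\Delta-1}$, by \eqref{eq:dis}.
\end{proof}

\begin{lemma}\label{lem:weights}
A loop $K$ contains at most $8^{r(K)}$ loops, and $|\chi_K|\le(8s)^{r(K)}$. Suppose that $p,b,\tau$ range over a bounded subset of $\mathbb C$, and fix $\Lambda\in(0,1)$. There is $C_0\ge1$ such that, for all loops $F\subseteq K$,
\begin{align}
|t(F,K\setminus F)|&\le C_0^{|F|+r(K)}\Lambda^{|K|}&&\text{if }|\lambda|\le\Lambda,\label{eq:crude}\\
|\tau^{|F|}t(F,K\setminus F)|&\le C_0^{r(K)}\Lambda^{|K|}&&\text{if }|\lambda|,|\lambda'|\le\Lambda.\label{eq:sharp}
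\end{align}
\end{lemma}

\begin{proof}
There are at most $2r(K)$ vertices of degree at least three in $K$. Cutting $K$ at these vertices leaves at most $3r(K)$ \emph{segments}, each a path or a cycle component. A loop inside $K$ is a union of segments, which proves the first claim.

For $A\subseteq K$, the rank $r(A)$ depends only on which segments are entirely contained in $A$. The signs in $\chi_K$, summed over the proper subsets of one segment, give $-1$. So $\chi_K$ is a sum of at most $8^{r(K)}$ terms, each of modulus at most $s^{r(K)}$.

A path segment with $j$ edges, together with its interior vertices, contributes $b\lambda^{j-1}$ to $t(F,K\setminus F)$ if it lies outside $F$. It contributes $\nu(\pi\nu)^{j-1}$ if it lies in $F$. A cycle component contributes $\lambda^j$ or $(\pi\nu)^j$. Each remaining vertex of $K$ contributes a bounded factor. Both inequalities follow.
\end{proof}

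\subsection{Choice of constants}

Fix $w_0$ and a phase $*$ stable at $w_0$. Let $\gamma_0,z_0,p_0$ be the corresponding parameters. Then $z_0\le1$, with equality only when $w_0=w_c$. By Lemmas~\ref{lem:fixed} and~\ref{lem:stable}, we can choose $\rho_0\in(0,1/4)$ and $\Lambda<1/d$ with two properties.
\begin{itemize}
\item For real $\gamma$ with $|\gamma-\gamma_0|\le\rho_0$, the inverse $u(z)$ is holomorphic on the $2\rho_0$-neighborhood of $[0,z_0]$ in $\mathbb C$. There $p$, $b$ and $\log\Phi$ are bounded and analytic in $(\gamma,z)$, and $|\lambda|\le\Lambda$.
\item For complex $w$ with $|w-w_0|\le\rho_0$, the parameters of the phase are bounded and holomorphic in $w$, and $|\lambda|,|\lambda'|\le\Lambda$.
\end{itemize}
Take $C_0$ from Lemma~\ref{lem:weights}, valid in both settings. Put $C_1=(64s)^2C_0$, so that $|\omega_*(K)|\le C_1^{r(K)}\Lambda^{|K|}$. Fix $\Lambda_1\in(\Lambda,1/d)$, let $\delta_0$ be given by (G3) for $(\Lambda_1,C_1)$, and set $\delta_1=\delta_0/3$.

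Unbranched loops are unions of disjoint cycles. Their total weight under $C_1^{r(K)}\Lambda_1^{|K|}$ is at most $\exp(C_1\sum_kX_k\Lambda_1^k)=n^{o(1)}$. Hence, uniformly in $k\ge0$,
\begin{equation}\label{eq:tail}
\sum_{K\text{ loop},\ k\le|K|\le\delta_0n}C_1^{r(K)}\Lambda^{|K|}\le n^{o(1)}(\Lambda/\Lambda_1)^k.
\end{equation}

\section{The remainder of the Ising series}\label{sec:ising}

Define the truncated series and the density window
\[
T[F]=\sum_{H\subseteq E\setminus F,\ |H|\le\delta_1n}t(F,H),\qquad S_\eta=[p_0-\eta,p_0+\eta].
\]
This section proves the following.

\begin{prop}\label{prop:ising}
For every sufficiently small $\eta>0$ there are $\delta\in(0,\delta_1]$ and $c,\rho>0$ such that
\[
\big|\Phi^{-n}I_{S_\eta}[F]-T[F]\big|\le e^{-cn}
\]
for all real $w$ with $|w-w_0|\le\rho$ and all loops $F$ with $|F|\le2\delta n$.
\end{prop}

Until the end of its proof, $\gamma$ and $z$ are independent variables. The variable $\gamma$ is real, with $|\gamma-\gamma_0|\le\rho_0$, and all estimates are uniform in $\gamma$ and $F$. By \eqref{eq:deriv},
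\begin{equation}\label{eq:mean}
z\,\partial_z\log\Phi=p.
\end{equation}
By \eqref{eq:crude} and \eqref{eq:tail}, whenever $|F|\le2\delta_1n$ and $z$ is within $2\rho_0$ of $[0,z_0]$,
\begin{equation}\label{eq:Tbound}
|T[F]|\le C_0^{|F|}n^{o(1)}.
\end{equation}

We use two classical facts. The first is the Lee--Yang theorem \cite{LeeYang}: for $0<\gamma\le1$, the polynomial $\sum_x\gamma^{\cut(x)}\prod_vz_v^{x_v}$ does not vanish when all $|z_v|<1$. The second is the two-constants theorem \cite[Section 4.3]{Ransford}, applied to a slit disc.

\begin{lemma}\label{lem:two}
There is an absolute constant $\vartheta\in(0,1)$ with the following property. Let $D$ be holomorphic on $|\zeta-\zeta_0|<8h$, where $\zeta_0$ is real. Suppose that $|D|\le e^{a}$ on this disc and $|D|\le e^{-a'}$ on $[\zeta_0-4h,\zeta_0-2h]$, where $a,a'\ge0$. Then $|D|\le e^{a-\vartheta a'}$ on $|\zeta-\zeta_0|\le h$.
\end{lemma}

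\subsection{Nonzero field}

For $0<h<1$, let $\mathcal D_h$ be the convex domain
\[
\mathcal D_h=\{z:\operatorname{dist}(z,[0,z_0])<\rho_0,\ |z|<1-h\}.
\]
Let $\Gamma_h>0$ be its Green function with pole at $0$. Thus $\Gamma_h=-\log|\varphi|$, where $\varphi$ maps $\mathcal D_h$ conformally onto the unit disc and $\varphi(0)=0$.

\begin{lemma}\label{lem:schwarz}
For fixed $h$, we have $|I|\le e^{o(n)}|\Phi|^n$ uniformly on $\mathcal D_h$, and also at $z=z_0$. Moreover, for $|F|\le2\delta_1n$ and $z\in\mathcal D_h$,
\begin{equation}\label{eq:schwarz}
\big|\Phi^{-n}I[F]-T[F]\big|\le(2C_0/h)^{|F|}\exp\Big(-\frac{2\delta_1}\Delta\,\Gamma_h(z)\,n+o(n)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Every vertex of $V(H)$ contributes to $t(F,H)$ a polynomial in $p$ that vanishes at $p=0$. Also $p=O(z)$ as $z\to0$, and $|V(H)|\ge2|H|/\Delta$. By \eqref{eq:loop}, the function $D=\Phi^{-n}I[F]-T[F]$ therefore vanishes to order at least $2\delta_1n/\Delta$ at $z=0$.

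Take $F=\emptyset$ first. By the Lee--Yang theorem, $n^{-1}\log I$ is holomorphic on the unit disc. It vanishes at $0$ and has real part at most $\log2$, so these functions are locally uniformly bounded. We have $T[\emptyset]=1$ at $z=0$. By \eqref{eq:Tbound} and Cauchy's estimates, each fixed Taylor coefficient of $T[\emptyset]$, and hence of $\log T[\emptyset]$, has modulus at most $n^{o(1)}$. Thus each Taylor coefficient of $n^{-1}\log I-\log\Phi$ tends to zero. By Montel's theorem and the identity theorem, this function tends to zero uniformly on $\mathcal D_h$. This proves the first claim, except at the point $z_0$ when $z_0=1$. There we use $I(1)\le z^{-n}I(z)$ and let $z\uparrow1$.

Now give each vertex its own fugacity. With the other variables in the open unit disc, the partition function has the form $a+a'z_v$ and does not vanish for $|z_v|<1$. So $|a'|\le|a|$. Moving $z_v$ from $z\in\mathcal D_h$ to any point of the disc multiplies its modulus by at most $2/h$. Do this for each $v\in V(F)$ in turn. Cauchy's estimate in these variables, together with $|V(F)|\le|F|$, gives
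\[
|I[F]|\le(2/h)^{|F|}|I|.
\]
With \eqref{eq:Tbound}, we obtain $|D|\le(2C_0/h)^{|F|}e^{o(n)}$ on $\mathcal D_h$. The Schwarz lemma for a zero of order at least $2\delta_1n/\Delta$ now gives \eqref{eq:schwarz}.
\end{proof}

In particular, \eqref{eq:rank2} and \eqref{eq:normal} imply
\begin{equation}\label{eq:Zupper}
Z_G(w_0)\le e^{nf_*(w_0)+o(n)}.
\end{equation}

\begin{lemma}\label{lem:window}
For each $\eta>0$ there is $c_\eta>0$ such that $I_{[0,1/2]\setminus S_\eta}\le e^{-c_\eta n}\Phi^n$ at $(\gamma_0,z_0)$. If $z_0<1$, the same holds with $[0,1]$ in place of $[0,1/2]$.
\end{lemma}

\begin{proof}
For small $y>0$, Lemma~\ref{lem:schwarz} and \eqref{eq:mean} give
\[
I_{[0,p_0-\eta]}(z_0)\le e^{y(p_0-\eta)n}I(z_0e^{-y})\le\Phi(z_0)^n\exp\big(-y\eta n+O(y^2n)+o(n)\big).
\]
This bounds the lower tail. If $z_0<1$, the upper tail is bounded in the same way, using $z_0e^y$.

If $z_0=1$, then $w_0=w_c$ and $p_0=1/q$. Both phases give the same Ising model, so we may regard $x$ as the indicator of $R$. For small $\varepsilon$, none of the three types in Lemma~\ref{lem:types} has $|R|/n\in[1/q+\eta,1/2]$. The Ising weight $W(B)$ is at most the total colored weight of $B$, by \eqref{eq:pair}. Now apply \eqref{eq:Zupper}.
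\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ising} when $w_0\ne w_c$]
Take $h=(1-z_0)/2$. Then $\Gamma_h$ is bounded below near $z_0$, so the right side of \eqref{eq:schwarz} is exponentially small there if $\delta$ is small. For positive $z$ we have $0\le I[F]-I_{S_\eta}[F]\le I_{[0,1]\setminus S_\eta}$. Moving $w$ by at most $\rho$ changes each Ising weight, and $\Phi^n$, by a factor $e^{O(\rho n)}$. Lemma~\ref{lem:window} completes the proof for small $\rho$.
\end{proof}

\subsection{Zero field}

\begin{proof}[Proof of Proposition~\ref{prop:ising} when $w_0=w_c$]
Here $z_0=1$ and $p_0=1/q$. Put
\[
D(z)=\Phi^{-n}I_{S_\eta}[F]-T[F].
\]
We will apply Lemma~\ref{lem:two} at $\zeta_0=1$. The constants are chosen in the following order: $\eta$, then $h$, then $\delta$ and the permitted size of $|\gamma-\gamma_0|$. We require $\eta<\frac12(\frac12-\frac1q)$ and $|p_1-p_0|\le\eta$, where $p_1$ is the value of $p$ at $(\gamma,1)$. By \eqref{eq:mean}, for $|z-1|<8h$,
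\begin{equation}\label{eq:taylor}
\log|\Phi(z)|=\log\Phi(1)+p_1\log|z|+O(h^2).
\end{equation}

\emph{The bound on the disc.} For small $h$ we have $\big|\log|z|\big|\le16h$. The restriction to $S_\eta$ therefore gives
\[
|I_{S_\eta}[F](z)|\le I(1)\,|z|^{p_0n}e^{16\eta hn}.
\]
Combine this with Lemma~\ref{lem:schwarz}, \eqref{eq:taylor} and \eqref{eq:Tbound}. If $h$ is small in terms of $\eta$, and $\delta$ is small in terms of $\eta h$, then
\begin{equation}\label{eq:disc}
|D(z)|\le e^{40\eta hn}\qquad\text{for }|z-1|<8h.
\end{equation}

\emph{The bound on the slit.} Let $z\in[1-4h,1-2h]$, with $h\le\rho_0/6$. The open disc of radius $\rho_0/2$ centered at $1-h-\rho_0/2$ lies in $\mathcal D_h\setminus\{0\}$. Its center lies in a fixed compact subset of $\mathcal D_{\rho_0/4}\subseteq\mathcal D_h$. By monotonicity of Green functions, $\Gamma_h$ is bounded below at that center, independently of $h$. Harnack's inequality gives $\Gamma_h(z)\ge c_1h$, where $c_1>0$ depends only on $\rho_0$. So \eqref{eq:schwarz} yields
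\[
\big|\Phi^{-n}I[F]-T[F]\big|\le(2C_0/h)^{2\delta n}\exp\big(-2\delta_1c_1hn/\Delta+o(n)\big).
\]

It remains to remove the configurations outside the window. Those with $|x|>n/2$ have total weight at most $z^{n/2}I(1)$. By \eqref{eq:taylor} and $\log z\le-2h$, this is at most
\[
\Phi(z)^n\exp\Big(-\big(\tfrac12-\tfrac1q\big)hn+O(h^2n)+o(n)\Big).
\]
By Lemma~\ref{lem:window}, the others have total weight at most
\[
\Phi(z)^n\exp\big(-c_\eta n+O(h+|\gamma-\gamma_0|)\,n\big).
\]
Set $c_2=\frac12\min\{2\delta_1c_1/\Delta,\ \frac12-\frac1q\}$, which does not depend on $\eta$ or $h$. With the constants chosen in the stated order, the last three bounds give
\begin{equation}\label{eq:slit}
|D(z)|\le e^{-c_2hn}\qquad\text{for }z\in[1-4h,1-2h].
\end{equation}

\emph{Conclusion.} If $\eta\le\vartheta c_2/80$, then Lemma~\ref{lem:two}, \eqref{eq:disc} and \eqref{eq:slit} give $|D(z)|\le e^{-\vartheta c_2hn/2}$ for $|z-1|\le h$. This holds uniformly for $\gamma$ near $\gamma_0$. It therefore covers the pair $(\gamma(w),z(w))$ for all real $w$ close to $w_c$, on either side.
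\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\eta$ small enough for Proposition~\ref{prop:ising}, and such that
\[
2\eta<\min\Big\{\frac12-p_0,\ \frac12-\frac1q,\ \frac1q-\frac1{qs}\Big\}.
\]
Take $\delta$ and $c$ from the proposition. Decrease $\delta$, keeping $c$ fixed, until
\begin{equation}\label{eq:entropy}
\sum_{F\subseteq E,\ |F|\le2\delta n}(64s)^{2|F|}\le e^{cn/2}.
\end{equation}
Write $\Xi(w)=\sum_{|K|\le\delta n}\omega_*(K)$. For a colored configuration, let $\mathcal W$ be the event that $|x|/n\in S_\eta$. Let $\mathcal S$ be the event that the blue core has at most $\delta n$ edges.

Let $\mathcal C^\dis$ be the event $A\in\Omega_\dis$. Let $\mathcal C^\ord$ be the event that $A\in\Omega_\ord$ and the largest component is red, with ties broken by a fixed rule. The colored weight of $\mathcal C^*$ is exactly $Z^*/m_*$.

\subsection{Identifying the phase}

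\begin{lemma}\label{lem:identify}
Uniformly for real $w$ sufficiently close to $w_0$, the events $\mathcal W\setminus\mathcal S$ and $\mathcal C^*\,\triangle\,(\mathcal W\cap\mathcal S)$ have colored weight at most $e^{nf_*(w)-\Omega(n)}$.
\end{lemma}

\begin{proof}
The events do not depend on $w$, and all weights change by factors $e^{O(|w-w_0|n)}$. So it suffices to treat $w=w_0$. Choose $\varepsilon<\min\{\eta,\delta,\theta_c/2\}$ with $s^\varepsilon\le e^{c_\eta/2}$. By \eqref{eq:Zupper}, we may restrict to the three types in Lemma~\ref{lem:types}.

Suppose $*=\dis$. Then $\mathcal W$ says that $|R|/n$ is within $\eta$ of $1/q$. Type (0) lies in $\mathcal C^\dis\cap\mathcal W\cap\mathcal S$. Types (r) and (b) lie in neither $\mathcal C^\dis$ nor $\mathcal W$.

Suppose $*=\ord$. Then $\mathcal W$ forces $|R|>n/2$. Types (0) and (b) lie in neither $\mathcal C^\ord$ nor $\mathcal W$. Type (r) lies in $\mathcal C^\ord\cap\mathcal S$, and satisfies $|B|\le n/2$ and $r(A_B)\le\varepsilon n$. By \eqref{eq:pair}, \eqref{eq:normal} and Lemma~\ref{lem:window}, the configurations of type (r) outside $\mathcal W$ have weight at most $s^{\varepsilon n}e^{-c_\eta n}e^{nf_*}$.
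\end{proof}

\subsection{Restoring the cycle weights}

\begin{lemma}\label{lem:real}
Uniformly for real $w$ sufficiently close to $w_0$,
\[
\Big|\frac{Z^*(w)}{m_*e^{nf_*(w)}}-\Xi(w)\Big|\le e^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the positive measure on pairs $(B,A_B)$ given by
\[
\mathsf M(B,A_B)=\mathbf 1_{\mathcal W}\,e^{-nf_*}W(B)\,\tau^{|A_B|}(1-\tau)^{e(B)-|A_B|}.
\]
By \eqref{eq:pair} and Lemma~\ref{lem:identify},
\begin{equation}\label{eq:M}
\mathsf M(\mathcal S^c)\le e^{-\Omega(n)},\qquad\frac{Z^*}{m_*e^{nf_*}}=\int_{\mathcal S}s^{r(A_B)}\,d\mathsf M+O(e^{-\Omega(n)}).
\end{equation}
For a loop $F$ with $|F|\le2\delta n$, equation \eqref{eq:normal} and Proposition~\ref{prop:ising} give
\begin{equation}\label{eq:insert}
\mathsf M(F\subseteq A_B)=\tau^{|F|}\Phi^{-n}I_{S_\eta}[F]=\tau^{|F|}T[F]+O(e^{-cn}).
\end{equation}

Define
\[
U=\sum_{F\subseteq A_B,\ |F|\le\delta n}\chi_F.
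\]
Every loop in $A_B$ lies in the blue core. Hence $U=s^{r(A_B)}$ on $\mathcal S$, by \eqref{eq:mobius}. By \eqref{eq:insert} and \eqref{eq:entropy},
\[
\int U\,d\mathsf M=\sum_{|F|\le\delta n}\ \sum_{|H|\le\delta_1n}\tau^{|F|}\chi_F\,t(F,H)+O(e^{-cn/2}).
\]
The pairs with $|F\cup H|\le\delta n$ sum to $\Xi$. All other pairs have $\delta n<|F\cup H|\le\delta_0n$, and their total is exponentially small by Lemma~\ref{lem:weights} and \eqref{eq:tail}.

We must still show that $\mathcal S^c$ contributes little to this integral. Expand $U^2$, and group pairs of loops by their union $F$. Using Lemma~\ref{lem:weights}, and then \eqref{eq:insert}, \eqref{eq:entropy} and \eqref{eq:sharp}, we get
\begin{align*}
\int U^2\,d\mathsf M&\le\sum_{F\text{ loop},\ |F|\le2\delta n}(64s)^{2r(F)}\,\mathsf M(F\subseteq A_B)\\
&\le\sum_{K\text{ loop},\ |K|\le\delta_0n}8^{r(K)}C_1^{r(K)}\Lambda^{|K|}+O(e^{-cn/2}).
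\end{align*}
We may assume that $\delta_0$ was chosen so that (G3) also holds for $(\Lambda_1,8C_1)$; this only decreases $\delta_0$ at the outset. Then \eqref{eq:tail} holds with $8C_1$ in place of $C_1$, and the last sum is at most $n^{o(1)}$. By the Cauchy--Schwarz inequality and \eqref{eq:M}, $\int_{\mathcal S^c}|U|\,d\mathsf M\le e^{-\Omega(n)}$. The lemma now follows from \eqref{eq:M}.
\end{proof}

\subsection{Complex temperatures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $D(w)=Z^*(w)/(m_*e^{nf_*(w)})-\Xi(w)$ is holomorphic near $w_0$. On $|w-w_0|<8h$ we have $|Z^*(w)|\le Z_G(|w|)\le e^{O(hn)}Z_G(w_0)$. So $|D|\le e^{O(hn)}$ there, by \eqref{eq:Zupper} and \eqref{eq:tail}. On the real diameter, Lemma~\ref{lem:real} gives $|D|\le e^{-c'n}$, with $c'$ independent of $h$. For small $h$, Lemma~\ref{lem:two} shows that $|D|\le e^{-\Omega(n)}$ on $|w-w_0|\le h$. Together with \eqref{eq:tail}, this proves (1).

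For (2), compare $\Xi$ with $P=\prod_k(1+a_k^*)^{X_k}$, recalling that $|a_k^*|\le s\Lambda^k$. Branched loops contribute $O(n^{-1/2})$ to $\Xi$, by (G3). Expand $P$ as a sum over sets of cycles. The weight $\omega_*$ is multiplicative over components. So the sets of disjoint cycles of total length at most $\delta n$ give exactly the unbranched terms of $\Xi$.

The sets of total length greater than $\delta n$ contribute at most $(\Lambda/\Lambda_1)^{\delta n}n^{o(1)}$, by (G2). Every remaining set contains two cycles that share a vertex. Their union is a branched loop $K$ with $|K|\le\delta n$, and $K$ arises from at most $4^{r(K)}$ pairs. These sets therefore contribute at most
\[
\exp\Big(s\sum_kX_k\Lambda^k\Big)\sum_{K\text{ branched},\ |K|\le\delta n}s^24^{r(K)}\Lambda^{|K|}\le n^{-1/2+o(1)}.
\]
Thus $|\Xi-P|\le n^{-1/2+o(1)}$. Since $a_k^*(w_0)>0$ and $a_k^*\to0$ uniformly, we can shrink the disc so that $\operatorname{Re}(1+a_k^*)\ge1/2$ for all $k$. Then $|\log P|=o(\log n)$, by (G2). Hence $Z^*=m_*e^{nf_*}P\,(1+O(n^{-1/3}))$, which proves (2).

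If $w_0\ne w_c$, then Lemma~\ref{lem:types} and \eqref{eq:Zupper} show that $Z_G-Z^*$ is at most $e^{nf_*-\Omega(n)}$ at $w_0$. This polynomial has nonnegative coefficients and degree $O(n)$. The bound therefore persists in modulus on a small complex disc. Now (3) follows from (2).
\end{proof}

\section{Application to random $\Delta$-regular graphs}\label{sec:random}

\begin{prop}\label{prop:random}
For $\Delta\ge3$ there are sets $\cG_n$ of $\Delta$-regular graphs on $n$ vertices, containing the uniformly random one with probability $1-o(1)$, such that every sequence $G_n\in\cG_n$ is admissible.
\end{prop}

\begin{proof}
Property (G1) holds with high probability for some $\alpha=\alpha(\Delta)$ \cite{Bol88}. For the other two we use the configuration model, which is simple with probability bounded below \cite{Bol80}.

Let $\Pi(y)=\sum_{i=2}^\Delta\binom\Delta iy^{i-2}$ for $y>0$. Consider loops with $m\le\delta n$ edges and $v=m-j$ vertices, where $j\ge0$. The vertices can be chosen in at most $n^v/v!$ ways. The sum of $\deg-2$ over them is $2j$, so their half-edges can be chosen in at most $y^{-2j}\Pi(y)^v$ ways. There are at most $2^mm!$ pairings of these half-edges, and each is present with probability at most $(\Delta n-2m)^{-m}$. The expected number of such loops is therefore at most
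\begin{equation}\label{eq:first}
\Big(\frac m{y^2n}\Big)^j\Big(\frac{2\Pi(y)}{\Delta-2\delta}\Big)^m.
\end{equation}
Fix $\Lambda<1/d$ and $C\ge1$. As $2\Pi(0)/\Delta=d$, we can choose $y$ and then $\delta$ so that $2\Pi(y)\Lambda/(\Delta-2\delta)<1$ and $C^2\delta/y^2\le1/2$.

Use \eqref{eq:first} with $j=0$ for $k\le\delta n$, and the deterministic bound $X_k\le\Delta nd^{k-1}$ for larger $k$. For some $\xi<1$ and all $L$, this gives
\begin{equation}\label{eq:cycles}
\E\sum_{k\ge L}X_k\Lambda^k=O(\xi^L)+o(1).
\end{equation}
In particular $\sum_kX_k\Lambda^k\le\sqrt{\log n}$ with high probability.

A nonempty loop with no cycle component has $j\ge1$ and $r(K)\le2j$. By \eqref{eq:first}, the sum of $C^{r(K)}\Lambda^{|K|}$ over such loops with at most $\delta n$ edges has expectation $O(1/n)$. So it is at most $n^{-3/4}$ with high probability. Allowing cycle components multiplies it by at most $\exp(C\sqrt{\log n})$. Thus the sum in (G3) is at most $n^{-1/2}$ with high probability.

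Finally, take $\Lambda_i\uparrow1/d$ and $C_i\uparrow\infty$. Let $\cG_n$ consist of the graphs that satisfy (G1) and the two bounds just proved for all $i\le i(n)$, where $i(n)\to\infty$ sufficiently slowly.
\end{proof}

The constants in parts (1) and (3) of Theorem~\ref{thm:main}, and the threshold for $n$, can be chosen uniformly over $\bigcup_n\cG_n$. Otherwise, for each $i$ we could choose a graph in some $\cG_{n_i}$, with $n_i$ increasing, that violates the conclusion with $\rho=\delta=c=1/i$. These graphs would form an admissible sequence for which the theorem fails.

\section{Fisher zeros and finite-size scaling}\label{sec:zeros}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Regard $\Phi$ as a function of $(\gamma,z)$. Near $w_c$,
\[
\psi=\log\Phi(\gamma,\kappa)-\log\Phi(\gamma,1/\kappa)-\log\kappa.
\]
This vanishes at $w_c$, where the derivatives in $\gamma$ also cancel. By \eqref{eq:mean} and $p=1/q$, we get $\psi'(w_c)=(2/q-1)(\log\kappa)'(w_c)$, which is \eqref{eq:ell}.

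By Theorem~\ref{thm:main}(2), both $Z^\ord$ and $Z^\dis$ are nonzero on a fixed disc about $w_c$. On this disc,
\[
\psi_n:=\frac1n\log\frac{Z^\ord}{Z^\dis}=\psi+\frac{\log Q_n}n+O(n^{-4/3}),\qquad|\log Q_n|=o(\log n).
\]
By Cauchy's estimates, on a smaller fixed disc we have $|\psi_n'-\ell|\le\ell/2$ and $|\psi'-\ell|\le\ell/2$. So $\psi_n$ and $\psi$ are injective there, and their images contain a fixed closed disc of some radius $y_0$ about $0$.

Since $Z_G=Z^\dis(1+e^{n\psi_n})$, its zeros in the smaller disc are the solutions of $n\psi_n(w)=(2j+1)\pi i$, and they are simple. For $|2j+1|\pi\le y_0n$ there is exactly one solution $w_j$, and $w_j-\hat w_j=o(\log n/n)$. A first-order Taylor expansion at $\hat w_j$ gives the stated formula.

On a still smaller fixed disc about $w_c$ we have $|\psi_n|\le y_0$, so it contains no other zeros. Every other positive $w_0$ has a zero-free disc, by Theorem~\ref{thm:main}(2) and (3). Compactness completes the proof.
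\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
For fixed $L$, the vector $(X_3,\dots,X_L)$ converges in distribution to $(Y_3,\dots,Y_L)$ \cite{Bol80,Wormald}. We have $0\le\log(1+a_k^*)\le s\Lambda^k$. By \eqref{eq:cycles}, the terms with $k>L$ are negligible in probability as $L\to\infty$. The same holds for the limiting series, since $d\Lambda<1$.

Proposition~\ref{prop:random} and Theorem~\ref{thm:main}(2) now give (1), jointly for the two phases at $w_c$. Taking the difference, and inserting the values from Lemma~\ref{lem:stable}, gives (2). For fixed $j$, Theorem~\ref{thm:zeros} yields
\[
n(w_j-w_c)=\big((2j+1)\pi i-\log Q_n(w_c)\big)/\ell+o(1),
\]
which gives (3).
\end{proof}

\section{Algorithms}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\delta$ and $c$ be constants for Theorem~\ref{thm:main} at $w_0=w$, valid for each stable phase and uniform over $\bigcup_n\cG_n$. We may assume $\delta\le1$. Bounded $n$ is handled by direct summation. Put $k=\lceil c^{-1}\log(20n/\varepsilon)\rceil$.

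If $k>\delta n$, then $n=O(\log(2/\varepsilon))$, and we can sum over all $2^{\Delta n/2}$ edge sets in polynomial time. Otherwise, output
\[
\widehat Z=\sum_{*\text{ stable at }w}m_*e^{nf_*(w)}\sum_{K\text{ loop},\ |K|\le k}\omega_*(K).
\]
Since $a_j^*(w)>0$ for all $j$, Theorem~\ref{thm:main}(2) gives $Z^*\ge\frac12m_*e^{nf_*}$ for large $n$. Parts (1) and (3) then give $|\widehat Z-Z_G|\le\varepsilon Z_G/4$.

The connected edge sets of size at most $k$ can be listed in time $n^{O(1)}e^{O(k)}$, and we keep those that are loops. Build all loops of size at most $k$ by adding one vertex-disjoint component at a time, discarding duplicates. Every intermediate set is itself such a loop. By \eqref{eq:tail} there are at most $n^{o(1)}\Lambda^{-k}$ of them, so this step also takes time $n^{O(1)}e^{O(k)}$.

Each $\omega_*(K)$ is a sum of at most $3^k$ products of $O(k)$ fixed algebraic numbers, and $e^{f_*}$ is algebraic. Polynomially many bits of precision therefore suffice to compute $\widehat Z$ with relative error $\varepsilon/4$. As $k=O(\log(n/\varepsilon))$, the running time is polynomial in $n$ and $1/\varepsilon$.
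\end{proof}

\end{document}
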